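\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\def\epsilon{\varepsilon}
\newcommand{\cross}{\operatorname{cr}}

\title[Length Estimates via Conformal Coordinates]{Uniform Length Estimates on Flat Cone Spheres\\ via Conformal Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu proved that on a convex flat cone sphere of area one, the length of a trajectory is bounded below by an affine function of the square root of its self-intersection number, with constants depending only on the number $n$ of singularities and on the curvature gap $\delta$. We give a short, self-contained proof. It bounds the Euclidean total curvature of a trajectory in a suitable conformal coordinate, and uses no triangulations, surgeries or moduli spaces. The leading constant we obtain is $\delta^{3/2}/(6600\sqrt n)$, whereas the original one decays faster than exponentially in $n$. We also reprove the non-uniform estimate in arbitrary genus, and improve the resulting bound on the number of saddle connections.
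\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Trajectories on flat cone surfaces}
Take two copies of a plane polygon and glue them along the boundary. The result is a sphere with a flat metric and finitely many conical singularities, and billiard paths in the polygon become geodesics on this sphere~\cite{FoxKer}. When the angles are rational multiples of $\pi$, these geodesics can be studied through translation surfaces; see~\cite{Zor}. For other angles that theory is not available, and it is useful to have estimates that require no rationality. This paper concerns one such estimate, which compares the length of a geodesic with the number of times it crosses itself.

We use the terminology of~\cite{Fu}. A \emph{trajectory} is a geodesic $\gamma$ of finite length $|\gamma|$ whose interior avoids the singularities. It is a \emph{saddle connection} if both endpoints are singularities, and a \emph{regular closed geodesic} if it closes up smoothly at a nonsingular point.

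\begin{definition}
The \emph{self-intersection number} $\iota(\gamma,\gamma)$ is the number of unordered pairs $\{s,t\}$ of interior parameters such that $\gamma(s)=\gamma(t)$ and the vectors $\gamma'(s),\gamma'(t)$ are linearly independent. For a regular closed geodesic the parameters range over a circle.
\end{definition}

A singularity $x_i$ of cone angle $2\pi(1-k_i)$ is said to have \emph{curvature} $k_i$. Thus $k_i<1$, and on a sphere $k_1+\dots+k_n=2$ by the Gauss--Bonnet formula. The sphere is \emph{convex} if every $k_i$ is positive. Its \emph{curvature gap}, introduced by Fu and Tahar~\cite{FT}, is
\[
\min_{I\subset\{1,\dots,n\}}\Big|1-\sum_{i\in I}k_i\Big|.
\]

On a compact hyperbolic surface, Basmajian~\cite{Bas} bounded the length of a closed geodesic from below by a constant times $\sqrt{\iota(\gamma,\gamma)}$. On flat cone spheres with positive curvature gap, Fu and Tahar~\cite{FT} obtained an upper bound for the length that grows at the same rate. Fu~\cite{Fu} then established two lower bounds for flat metrics. The first concerns a fixed surface.

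\begin{thm}[{\cite[Theorem~1.3]{Fu}}]\label{thm:individual}
Let $X$ be a flat cone surface of any genus. There are constants $b_1,b_2>0$, depending only on $X$, such that $b_1\sqrt{\iota(\gamma,\gamma)}-b_2\le|\gamma|$ for every trajectory $\gamma$. For saddle connections and regular closed geodesics, $b_1\sqrt{\iota(\gamma,\gamma)}\le|\gamma|$.
\end{thm}

The second bound is the main theorem of~\cite{Fu}. It is uniform, even though singularities may be arbitrarily close to one another. Our purpose is to give a simple proof of it, and we state it with the constants that this proof provides.

\begin{thm}[{cf.~\cite[Theorem~1.6]{Fu}}]\label{thm:main}
Let $X$ be a convex flat cone sphere of area one with $n$ singularities and curvature gap at least $\delta>0$. Put
\[
c_1=\frac{\delta^{3/2}}{6600\sqrt n},\qquad c_2=\frac{\sqrt\delta}{1650}.
\]
Then every trajectory $\gamma$ on $X$ satisfies
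\begin{equation}\label{equ:main1}
c_1\sqrt{\iota(\gamma,\gamma)}-c_2\le|\gamma|,
\end{equation}
and every regular closed geodesic satisfies
\begin{equation}\label{equ:main2}
c_1\sqrt{\iota(\gamma,\gamma)}\le|\gamma|.
\end{equation}
\end{thm}

\begin{remark}\label{rmk:constants}
The explicit constants given in~\cite{Fu} are
\[
c_1^{F}=\frac{\delta^{3/2}}{16n^2(n-2)}\Big(\frac{\delta^2}{6n}\Big)^{2n-4},\qquad
c_2^{F}=\frac{81}{4}\Big(\frac1{54n}\Big)^{2n-4}.
\]
Theorem~\ref{thm:main} implies the inequalities with these constants as well; see Section~\ref{sec:constants}. We have not tried to optimize the numerical factors.
\end{remark}

\subsection{Applications to counting problems}
Let $N^{sc}(X,R)$ denote the number of saddle connections of length at most $R$. As in~\cite{Fu}, a uniform length estimate can be combined with the count of~\cite{FT}.

\begin{cor}\label{cor:count}
With the hypotheses and constants of Theorem~\ref{thm:main},
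\[
N^{sc}(X,R)\le(3n-6)\,2^{20n\delta^{-1}\left((n-1)c_1^{-1}(R+c_2)+1\right)}.
\]
The exponent is $O\big((n/\delta)^{5/2}(R+1)\big)$, with an absolute implied constant.
\end{cor}

\subsection{Proof strategy}
The only earlier proof of the uniform estimate that we know is the one in~\cite{Fu}. It covers the moduli space by a thick part and thin parts, and treats the thin parts by means of convex hulls of clusters of singularities and generalized Thurston surgeries. We work instead on a single surface, viewed as the Riemann sphere. There are three steps.

First, we choose a round metric in the conformal class for which every ball of a fixed radius contains curvature at most $1-\delta$. Round lengths are then at most $55\delta^{-1/2}$ times flat lengths.

Second, we look at a short trajectory as a plane curve. Its tangent turns at the rate $\sum k_i\varphi_i'$, where $\varphi_i$ is the polar angle about the $i$-th singularity. If $T$ is the total curvature of the curve, then each $\varphi_i$ has variation at most $T+\pi$, \emph{however close the singularity is}. The nearby singularities have total weight at most $1-\delta$, so $T\le(1-\delta)(T+\pi)+2$. This bounds $T$, and takes the place of the whole analysis of the thin parts.

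Third, two trajectories of small total curvature are graphs over a common line. They cross at most $n+1$ times, because every bigon contains a singularity.

The tools are classical, and we include their proofs. The bound $T+\pi$ goes back to Radon~\cite{Rad}; see also~\cite{Res02}. Controlling the Euclidean turning of a geodesic in a conformal coordinate by the angles under which it is seen from the curvature is an idea from Reshetnyak's theory of subharmonic metrics~\cite{Res63}, surveyed in~\cite{Fil}. Rescaling the smallest disk of a given mass is a standard device in concentration-compactness arguments, and our area estimate is a discrete form of the convexity argument of Brezis and Merle~\cite{BM}. Cutting a geodesic into pieces and counting pairs of pieces is the method of~\cite{Bas}, also used in~\cite{Fu}. What we add is the observation that the curvature gap makes these tools apply uniformly, and that together they prove Theorem~\ref{thm:main}.

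\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and recalls the conformal form of the metric. Section~\ref{sec:individual} proves Theorem~\ref{thm:individual} and is not used afterwards. The first step above is carried out in Section~\ref{sec:round}, and the other two in Section~\ref{sec:total}. Theorem~\ref{thm:main} and its consequences are deduced in Section~\ref{sec:main}.

\section{Flat Surfaces and Conformal Coordinates}\label{sec:prelim}

\subsection{Crossings}
A flat cone surface is a closed Riemann surface with a conformal metric that equals $|dw|$ in a suitable chart at each nonsingular point, and $|w|^{-k_i}|dw|$ in a suitable chart at each of the finitely many singularities $x_i$.

By an \emph{arc} we mean a trajectory that avoids the singularities, endpoints included. Any finite set of self-intersections of a trajectory occurs in the interior of a subarc. Hence an upper bound for $\iota$ that increases with the length holds for all trajectories as soon as it holds for arcs.

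For arcs $\alpha,\beta$, let $\cross(\alpha,\beta)$ be the number of ordered pairs $(s,t)$, endpoints allowed, such that $\alpha(s)=\beta(t)$ and $\alpha'(s),\beta'(t)$ are linearly independent. This number is subadditive when either arc is subdivided. If an arc or a regular closed geodesic $\gamma$ is cut into arcs $\gamma_1,\dots,\gamma_N$, then
\begin{equation}\label{equ:pairs}
2\,\iota(\gamma,\gamma)\le\sum_{i,j=1}^N\cross(\gamma_i,\gamma_j).
\end{equation}

\subsection{Convex flat cone spheres}
Except in Section~\ref{sec:individual}, $X$, $n$ and $\delta$ are as in Theorem~\ref{thm:main}. Since $k_i<1$, we have $n\ge3$. We also have
\begin{equation}\label{equ:third}
\delta\le\tfrac13,
\end{equation}
as observed in~\cite{FT}. Indeed, $k_i\le1-\delta$ for all $i$, and the partial sums $k_1+\dots+k_j$ must jump over the interval $(1-\delta,1+\delta)$. Hence $2\delta\le1-\delta$.

A \emph{coordinate} on $X$ is a biholomorphism $z\colon X\to\mathbb C\cup\{\infty\}$; one exists by uniformization. We write $z_i=z(x_i)$. The following description is well known; compare~\cite{Tro}.

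\begin{lemma}\label{lem:metric}
In any coordinate, the flat metric is $C\prod_{z_i\ne\infty}|z-z_i|^{-k_i}|dz|$ for some $C>0$. If $z(t)$ is an arc avoiding $\infty$, then continuous branches $\theta=\arg z'$ and $\varphi_i=\arg(z-z_i)$ satisfy
\begin{equation}\label{equ:geodesic}
\theta'=\sum_{z_i\neq\infty}k_i\varphi_i'.
\end{equation}
\end{lemma}

\begin{proof}
Write the metric as $\rho|dz|$. The function $\log\rho+\sum_{z_i\ne\infty}k_i\log|z-z_i|$ is harmonic away from the singularities and bounded near each finite $z_i$. It is also bounded near $\infty$, where $\rho$ is comparable to $|z|^{k-2}$ and $k=2-\sum_{z_i\ne\infty}k_i$ is the curvature at $\infty$. So it is constant.

It follows that local primitives of $C\prod(z-z_i)^{-k_i}$ are isometries into the Euclidean plane. They map arcs to straight lines, so $\theta-\sum k_i\varphi_i$ is constant.
\end{proof}

\section{Proof of Theorem~\ref{thm:individual}}\label{sec:individual}

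Cover $X$ by finitely many open sets, each isometric to a Euclidean disk or to a ball about the apex of a cone. Choose $\epsilon>0$ such that every set of diameter at most $2\epsilon$ lies in one of them. Let $\Theta$ be the minimum of $2\pi$ and the cone angles, and put $K=2\pi/\Theta+1$.

We claim that $\cross(\alpha,\beta)\le K$ for arcs of length at most $\epsilon$. If the arcs meet, they lie in a common set of the cover. In a disk they cross at most once. In a cone, pass to the universal cover of the complement of the apex. Along each lift the polar angle is monotone and ranges over an interval of length less than $\pi$. So at most $K$ lifts of $\beta$ have an angular range meeting that of a fixed lift of $\alpha$. Over the common range, the two lifts are straight segments in a plane sector, and they cross at most once. This proves the claim.

Now~\eqref{equ:pairs}, with $N=\lceil|\gamma|/\epsilon\rceil$, gives
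\[
\sqrt{\iota(\gamma,\gamma)}\le\sqrt K\,\big(|\gamma|/\epsilon+1\big)
\]
for arcs and regular closed geodesics, hence for all trajectories. A disk or a cone contains no saddle connection and no closed geodesic, since the squared distance to its center is strictly convex along trajectories. For such curves we therefore have $|\gamma|>\epsilon$. Both assertions follow with $b_1=\epsilon/(2\sqrt K)$ and $b_2=\epsilon/2$. \qed

\section{Comparison with a Round Metric}\label{sec:round}

A coordinate $z$ determines a round metric and a chordal distance on $X$:
\[
ds=\frac{|dz|}{1+|z|^2},\qquad \chi(z,w)=\frac{|z-w|}{\sqrt{(1+|z|^2)(1+|w|^2)}}.
\]
These are the metric and the ambient distance of a sphere of diameter one in $\mathbb R^3$. In particular $\chi\le1$, and a chordal ball of radius $t\le 1$ has round area $\pi t^2$.

\subsection{Choice of the coordinate}

\begin{lemma}\label{lem:spread}
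There is a coordinate, with $\infty$ nonsingular, such that the singularities in any open chordal ball of radius $1/7$ have total curvature at most $1-\delta$.
\end{lemma}

\begin{proof}
Call a set of singularities \emph{heavy} if its total curvature exceeds $1$. A heavy set has at least two points. Any two heavy sets intersect, because the curvatures are positive and sum to $2$.

Start with a coordinate in which $\infty$ is nonsingular. Among the closed Euclidean disks that contain a heavy set, choose one of least radius. After an affine change of coordinate, it is the unit disk. Now let $H$ be any heavy set. It contains a point $a$ with $|a|\le1$. By minimality of the radius, it also contains a point $b$ with $t=|a-b|\ge1$. Then $|b|\le2t$, and
\[
\chi(a,b)\ge\frac{t}{\sqrt{2\cdot5t^2}}=\frac1{\sqrt{10}}>\frac27.
\]
Thus a chordal ball of radius $1/7$ contains no heavy set. The curvature in it is at most $1$, and hence at most $1-\delta$ by the definition of the gap.
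\end{proof}

From now on $ds$ and $\chi$ are those given by Lemma~\ref{lem:spread}, and $\ell(\gamma)$ denotes the length of $\gamma$ for $ds$. Rotations of the round sphere are M\"obius transformations. So for every $p\in X$ there is a coordinate with $z(p)=0$ in which $ds$ and $\chi$ have the form above. We say that it is \emph{centered at $p$}.

\subsection{Comparison of lengths}

\begin{prop}\label{prop:length}
Every arc $\gamma$ satisfies $\ell(\gamma)\le55\,\delta^{-1/2}|\gamma|$.
\end{prop}

\begin{proof}
Put $\chi_i=\chi(\cdot,x_i)$. By Lemma~\ref{lem:metric} and $\sum k_i=2$, the flat metric equals $c\prod_i\chi_i^{-k_i}\,ds$ for a constant $c>0$. Since $\chi_i\le1$ and $k_i>0$, we get $|\gamma|\ge c\,\ell(\gamma)$. It remains to bound $c$ from below.

Let $r=1/7$, and let $u_i$ be equal to $(r/\chi_i)^{2-2\delta}$ where $\chi_i<r$ and to $0$ elsewhere. With $dA$ the round area,
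\[
\int_X u_i\,dA=\int_0^r(r/t)^{2-2\delta}\,2\pi t\,dt=\frac{\pi r^2}{\delta}.
\]
At a given nonsingular point, let $I=\{i:\chi_i<r\}$. By Lemma~\ref{lem:spread}, the weights $k_i/(1-\delta)$, $i\in I$, have sum at most $1$. Give the remaining weight to the number $1$. The weighted inequality of arithmetic and geometric means yields
\[
r^4\prod_{i=1}^n\chi_i^{-2k_i}=\prod_{i=1}^n\Big(\frac r{\chi_i}\Big)^{2k_i}\le\prod_{i\in I}u_i^{k_i/(1-\delta)}\le1+\sum_{i=1}^n\frac{k_i}{1-\delta}\,u_i .
\]
We integrate, using that $X$ has flat area one and that $\delta\le1/3$:
\[
\frac1{c^2}=\int_X\prod_i\chi_i^{-2k_i}\,dA\le\frac1{r^4}\Big(\pi+\frac{2}{1-\delta}\cdot\frac{\pi r^2}{\delta}\Big)\le\frac\pi\delta\Big(\frac{7^4}{3}+3\cdot7^2\Big)<\frac{55^2}{\delta}.\qedhere
\]
\end{proof}

\section{Total Curvature of Trajectories}\label{sec:total}

Let $\alpha$ be a smooth compact plane curve, parametrized by $z(t)$ with $z'\ne0$, and let $\theta=\arg z'$. The \emph{total curvature} of $\alpha$ is the finite number $T(\alpha)=\int|\theta'|\,dt$. For an arc on $X$, it depends on the coordinate.

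\subsection{Radon's inequality}

\begin{lemma}\label{lem:radon}
Let $a$ be a point not on $\alpha$, and let $\varphi=\arg(z-a)$. Then $\int|\varphi'|\,dt\le T(\alpha)+\pi$. If $\alpha$ closes up smoothly, then $\int|\varphi'|\,dt\le T(\alpha)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{equ:phi}
\varphi'=\operatorname{Im}\frac{z'}{z-a}=\frac{|z'|}{|z-a|}\sin(\theta-\varphi).
\end{equation}
Consider the Lipschitz function $\psi=\operatorname{dist}(\theta-\varphi,2\pi\mathbb Z)\in[0,\pi]$, which is the unoriented angle between $z'$ and $z-a$. Where $\sin(\theta-\varphi)\ne0$, let $\sigma$ be its sign; then $\psi'=\sigma(\theta'-\varphi')=\sigma\theta'-|\varphi'|$ by~\eqref{equ:phi}. Where the sine vanishes, $\varphi'=0$, and $|\psi'|\le|\theta'|$ whenever $\psi'$ exists. Hence
\[
|\varphi'|\le|\theta'|-\psi'
\]
almost everywhere. Now integrate. The values of $\psi$ at the two ends differ by at most $\pi$, and they agree if $\alpha$ closes up smoothly.
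\end{proof}

\subsection{Short trajectories}

\begin{prop}\label{prop:turn}
Let $\alpha$ be an arc with $\ell=\ell(\alpha)\le1/15$. In a coordinate centered at any point of $\alpha$, the arc avoids $\infty$ and
\[
\delta\,T(\alpha)\le\pi+30\ell .
\]
If $\alpha$ is a regular closed geodesic, then $\delta\,T(\alpha)\le30\ell$.
\end{prop}

\begin{proof}
On $\alpha$ we have $|z|\le\tan\frac1{15}<\frac1{14}$, so the Euclidean length of $\alpha$ is at most $(1+14^{-2})\ell$. We separate the singularities other than $\infty$ into two groups.

Those with $|z_i|<1/7$ have total curvature at most $1-\delta$, by Lemma~\ref{lem:spread} and the inequality $\chi(0,z_i)\le|z_i|$. For each of them, Lemma~\ref{lem:radon} gives $\int|\varphi_i'|\le T(\alpha)+\pi$.

The others have total curvature at most $2$ and lie at Euclidean distance at least $1/14$ from $\alpha$. For each of them, \eqref{equ:phi} gives $\int|\varphi_i'|\le14(1+14^{-2})\ell\le15\ell$.

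Since all $k_i$ are positive, the geodesic equation~\eqref{equ:geodesic} implies
\[
T(\alpha)\le(1-\delta)\big(T(\alpha)+\pi\big)+30\ell ,
\]
which proves the first bound. For a regular closed geodesic, the term $\pi$ is absent.
\end{proof}

\subsection{Crossings and total curvature}

\begin{prop}\label{prop:cross}
Suppose that, in some coordinate, two arcs $\alpha,\beta$ avoid $\infty$ and have total curvature at most $T$. Then
\[
\cross(\alpha,\beta)\le(n+1)\big(1+2T/\pi\big)^2 .
\]
\end{prop}

\begin{proof}
Each arc can be cut into at most $\lfloor2T/\pi\rfloor+1$ pieces of total curvature less than $\pi/2$. So it suffices to prove that $\cross(\alpha,\beta)\le n+1$ when $T<\pi/2$.

In this case the tangent lines of each arc fill an interval of length less than $\pi/2$ in $\mathbb R/\pi\mathbb Z$. Some direction is therefore tangent to neither arc, and we rotate the plane to make it vertical. The arcs become graphs of smooth functions $f$ and $g$, and they can meet only over the compact interval $J$ on which both functions are defined.

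If the graphs are tangent at a common point, then $f=g$ on $J$ by uniqueness of geodesics, and $\cross(\alpha,\beta)=0$. Otherwise the zeros of $f-g$ are simple, hence finite in number. Between two consecutive zeros, the graphs bound a disk with two geodesic sides and two positive angles. By the Gauss--Bonnet formula, the sum of these angles is $2\pi$ times the curvature inside, so the open disk contains a singularity. These open disks lie over disjoint intervals. Hence there are at most $n$ of them, and $f-g$ has at most $n+1$ zeros.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Arbitrary trajectories}
Let $\gamma$ be an arc or a regular closed geodesic, and put $\ell=\ell(\gamma)$. Cut $\gamma$ into $N=\lceil15\ell\rceil$ arcs $\gamma_1,\dots,\gamma_N$ of round length at most $1/15$.

If $\gamma_i$ and $\gamma_j$ meet, possibly with $i=j$, take a coordinate centered at a common point. By Proposition~\ref{prop:turn}, both have total curvature at most $T=(\pi+2)/\delta$. By~\eqref{equ:third} we have $1+2T/\pi<4/\delta$, so Proposition~\ref{prop:cross} gives $\cross(\gamma_i,\gamma_j)\le(n+1)(4/\delta)^2$. Since $n+1\le2n$, it follows from~\eqref{equ:pairs} that
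\begin{equation}\label{equ:key}
\sqrt{\iota(\gamma,\gamma)}\le\frac{4\sqrt n}{\delta}\,N .
\end{equation}
Proposition~\ref{prop:length} gives $N\le15\ell+1\le825\,\delta^{-1/2}|\gamma|+1$. Multiplying~\eqref{equ:key} by $c_1$, we obtain
\[
c_1\sqrt{\iota(\gamma,\gamma)}\le\tfrac12|\gamma|+c_2 .
\]
As noted in Section~\ref{sec:prelim}, this bound passes from arcs to all trajectories. This proves~\eqref{equ:main1}.

\subsection{Regular closed geodesics}
Let $\gamma$ be a regular closed geodesic. If $\ell>1/15$, then $N\le30\ell$, and~\eqref{equ:key} gives
\begin{equation}\label{equ:closed}
\sqrt{\iota(\gamma,\gamma)}\le\frac{120\sqrt n}{\delta}\,\ell .
\end{equation}
If $\ell\le1/15$, take a coordinate centered at a point of $\gamma$ and put $T=T(\gamma)$. The tangent vectors of a closed plane curve cannot all lie in an open half-plane, so $T\ge\pi$. Together with Proposition~\ref{prop:turn}, this gives
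\[
1+2T/\pi\le3T/\pi\le T\le30\ell/\delta .
\]
Proposition~\ref{prop:cross} with $\alpha=\beta=\gamma$ now shows that~\eqref{equ:closed} holds in this case too. By Proposition~\ref{prop:length}, the right side of~\eqref{equ:closed} is at most $6600\sqrt n\,\delta^{-3/2}|\gamma|=|\gamma|/c_1$. This proves~\eqref{equ:main2} and completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Recovering the original constants}\label{sec:constants}
We justify Remark~\ref{rmk:constants}. Put $q=(54n)^{-(2n-4)}$ and $\lambda=c_1^F/c_1$. By~\eqref{equ:third} we have $\delta^2/(6n)\le1/(54n)$, and since $n\ge3$,
\[
\lambda\le6600\,q\le\frac{6600}{162^2}<1,\qquad \lambda c_2\le4q\le c_2^F .
\]
Multiplying~\eqref{equ:main1} and~\eqref{equ:main2} by $\lambda$ therefore gives the same two inequalities with $c_1^F,c_2^F$ in place of $c_1,c_2$.

\subsection{Applications of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
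Fu and Tahar~\cite{FT} proved that a flat cone sphere with $n$ singularities and curvature gap at least $\delta>0$ has at most $(3n-6)2^{20n\delta^{-1}((n-1)\sqrt s+1)}$ saddle connections with at most $s$ self-intersections. By~\eqref{equ:main1}, a saddle connection of length at most $R$ has at most $s=c_1^{-2}(R+c_2)^2$ self-intersections. Substituting this value gives the bound.
\end{proof}

\end{document}
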